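\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}
\numberwithin{equation}{section}

\title{Exponential Blaschke Products and the Mass\\ of the Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Cima and Nicolau that the
derivative of a Blaschke product lies in the weak Hardy space exactly
when the product is exponential. Both implications are read off from
the mass, the maximum and the truncated integral of a single Poisson
kernel.
\end{abstract}

\section{Introduction}\label{section1}

Let $\mathbb{D}$ be the unit disc and let $m$ be Lebesgue measure on
$\partial\mathbb{D}$, normalized to have mass one. We write
$g\in L^1_w$ if $\sup_{\lambda>0}\lambda\, m\{|g|>\lambda\}<\infty$.
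The weak Hardy space $H^1_w$ consists of the analytic functions $f$ in
$\mathbb{D}$ such that, for some $K>0$,
\begin{equation}\label{weak}
m\{\xi: |f(r\xi)|>\lambda\}\le K/\lambda,\qquad 0<r<1,\quad \lambda>0.
\end{equation}
Integrating \eqref{weak} gives $\int |f(r\xi)|^{1/2}\,dm(\xi)\le 1+K$.
So $f$ is in the Hardy space $H^{1/2}$, and therefore has finite radial
limits $f(\xi)$ almost everywhere \cite[Chapter~2]{Du}. By Fatou's
lemma, \eqref{weak} holds for $r=1$ as well.

Throughout, $B$ is a Blaschke product, possibly multiplied by a
unimodular constant. Its zeros $z_n$ are listed with multiplicity, and
$d_n=1-|z_n|$. One calls $B$ \emph{exponential} if for some $M\ge1$
\begin{equation}\label{exp}
\#\{n: t<d_n\le 2t\}\le M,\qquad t>0.
\end{equation}
The definition in \cite{CN} uses the annuli
$2^{-k-1}\le 1-|z|\le 2^{-k}$, $k\ge1$. It is equivalent to
\eqref{exp}, because only finitely many zeros lie in $|z|\le 1/2$ and,
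outside that disc, each annulus of either family is covered by two of
the other.

Membership of $B'$ in Hardy spaces has been studied since the work of
Protas \cite{Pr} and of Ahern and Clark \cite{AC}. For $1/2<p<1$, Protas
showed that $\sum d_n^{1-p}<\infty$ is sufficient for $B'\in H^p$, and
characterizations were found by Ahern \cite{Ah} and by Gr\"ohn and
Nicolau \cite{GN2}, among others. At $p=1$ only finite products remain.
Cima and Nicolau discovered that for the weak space the answer depends
on the moduli of the zeros alone.

\begin{theorem}[Cima and Nicolau \cite{CN}]\label{theo1}
The derivative of a Blaschke product belongs to $H^1_w$ if and only if
the product is exponential.
\end{theorem}

The purpose of this note is to simplify the proof. In the arXiv version
of \cite{CN}, necessity is obtained by contradiction, from a pigeonhole
argument on overlapping arcs attached to the zeros. Sufficiency is
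obtained by covering a level set with dilates of these arcs, the
dilation factors being supplied by a separate lemma. Protas's theorem
and a criterion for a function of the Smirnov class to be in $H^1_w$
then carry the estimate into the disc. Gr\"ohn and Nicolau \cite{GN1}
prove a stronger form of necessity, for weak Besov spaces, by a longer
argument through interpolating Blaschke products. They quote
sufficiency from \cite{CN}.

The proof below has no arcs or coverings, and it needs nothing from
Hardy space theory except the existence of radial limits. Let $F$ be
the sum of the Poisson kernels of the zeros. If $F\in L^1_w$, each zero
with $t<d_n\le 2t$ puts half the mass of its kernel on one common set,
where $F$ is comparable to $1/t$. The integral of $F$ over that set is
bounded independently of $t$, and this counts the zeros. The kernel
estimates which locate this mass also give the converse.

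Several ingredients are borrowed. The comparison of $B'$ with $F$ is
classical (see \cite{Fr}, \cite{AC} and \cite[Section~2]{GN2}), and we
prove the part that we need. In the sufficiency, the division of the
zeros into two groups and the bound for the group far from the circle
are those of \cite{CN}. For the other group we truncate and then
integrate, a standard way of adding weak type estimates (compare
\cite{STW}).

For completeness we also recover the version for inner functions, which
follows from Theorem~\ref{theo1} and \cite[Theorem~3]{AC}, and the
invariance under Frostman shifts found in \cite{CN}.

\begin{coro}
An inner function $I$ has $I'\in H^1_w$ if and only if it is an
exponential Blaschke product. In that case so is
$(I-a)/(1-\overline{a}I)$, for every $a\in\mathbb{D}$.
\end{coro}

\section{Sums of Poisson kernels}\label{section2}

Here we prove Theorem~\ref{theo1}. For $\xi\in\partial\mathbb{D}$ put
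$$
P_n(\xi)=\frac{1-|z_n|^2}{|1-\overline{z}_n\xi|^2},\qquad
F(\xi)=\sum_n P_n(\xi)\in[0,\infty].
$$
We will use twice the inequality
\begin{equation}\label{tri}
|1-w|\le |1-rw|+(1-r)\le 2|1-rw|,\qquad |w|\le1,\quad 0\le r\le 1.
\end{equation}
The three properties of the kernels that we need are
\begin{equation}\label{kernel}
\int P_n\,dm=1,\qquad P_n\le \frac{2}{d_n},\qquad
\int\min(P_n,\lambda)\,dm\le\sqrt{8\lambda d_n}\quad(\lambda>0).
\end{equation}
The first two are standard. For the third, rotate so that $z_n\ge0$.
If $|x|\le 1$, then \eqref{tri} gives
$|1-z_ne^{i\pi x}|\ge|\sin(\pi x/2)|\ge|x|$. Hence the integral is at
most $\int_0^\infty\min(2d_n/x^2,\lambda)\,dx=\sqrt{8\lambda d_n}$.

\begin{lemma}\label{lem1}
$B'\in H^1_w$ if and only if $F\in L^1_w$.
\end{lemma}

\begin{proof}
By the product rule and \eqref{tri},
$$
|B'(r\xi)|\le\sum_n\frac{1-|z_n|^2}{|1-\overline{z}_nr\xi|^2}\le 4F(\xi),
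$$
so $F\in L^1_w$ implies $B'\in H^1_w$. Conversely, let $B'\in H^1_w$. At
almost every $\xi$, both $B$ and $B'$ have finite radial limits and
$|B(\xi)|=1$. The modulus of the $n$th factor of $B$ equals $1$ at
$\xi$ and has radial derivative $P_n(\xi)$ there. If $b$ is the product
of the first $N$ factors, then $|B|\le|b|$, so
$$
\sum_{n\le N}P_n(\xi)=\lim_{r\to1}\frac{1-|b(r\xi)|}{1-r}
\le\lim_{r\to1}\frac{|B(\xi)-B(r\xi)|}{1-r}=|B'(\xi)|.
$$
Thus $F\le|B'|$ almost everywhere, and \eqref{weak} with $r=1$ gives
$F\in L^1_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
By Lemma~\ref{lem1}, we must show that $F\in L^1_w$ is equivalent to
\eqref{exp}.

\medskip
\noindent\emph{Necessity.} Suppose that $m\{F>\lambda\}\le K/\lambda$
for all $\lambda>0$. Given $t>0$, set
$$
\alpha=\frac{1}{256\,t},\qquad \beta=\frac{8K}{t},\qquad
E=\{\alpha<F\le\beta\}.
$$
Let $t<d_n\le 2t$. Since $P_n\le F$, the bounds in \eqref{kernel} give
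$$
\int_{\{F\le\alpha\}}P_n\,dm\le\sqrt{8\alpha d_n}\le\frac14,\qquad
\int_{\{F>\beta\}}P_n\,dm\le\frac{2}{d_n}\cdot\frac{K}{\beta}\le\frac14.
$$
As $P_n$ has mass one, $\int_E P_n\,dm\ge 1/2$. Adding over these $n$,
we obtain
$$
\frac12\,\#\{n:t<d_n\le2t\}\le\int_E F\,dm\le\beta\, m\{F>\alpha\}
\le\frac{\beta K}{\alpha}=2048K^2,
$$
which is \eqref{exp}.

\medskip
\noindent\emph{Sufficiency.} Suppose that \eqref{exp} holds. Given
$\lambda>0$, set $t=4M/\lambda$. Each interval $(2^jt,2^{j+1}t]$,
$j\in\mathbb{Z}$, contains $d_n$ for at most $M$ indices $n$. So by
\eqref{kernel},
$$
\sum_{d_n>t}P_n\le M\sum_{j\ge0}\frac{2}{2^jt}=\lambda .
$$
Wherever $F>2\lambda$ we therefore have $\sum_{d_n\le t}P_n>\lambda$,
and hence $\sum_{d_n\le t}\min(P_n,\lambda)\ge\lambda$. Integrating and
using \eqref{kernel} again,
$$
\lambda\, m\{F>2\lambda\}\le\sum_{d_n\le t}\sqrt{8\lambda d_n}
\le M\sum_{j\ge0}\sqrt{8\lambda\, 2^{-j}t}\le 20M^{3/2}.
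$$
Thus $F\in L^1_w$.
\end{proof}

Once Lemma~\ref{lem1} is known, the argument uses only
\eqref{kernel}, and so applies to nonnegative functions with these
three properties on any measure space. This explains why the arguments
of the zeros play no part in Theorem~\ref{theo1}.

\section{Singular factors and Frostman shifts}\label{section3}

It remains to deduce the Corollary.

\begin{proof}[Proof of the Corollary]
Let $I$ be inner and let $I'$ satisfy \eqref{weak}. By the canonical
factorization \cite[Chapter~2]{Du}, $I=BS$, where $B$ is a Blaschke
product and
$$
\log\frac{1}{|S(z)|}=\int\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta)
$$
for a finite positive singular measure $\mu$ on $\partial\mathbb{D}$.
At almost every $\xi$ we have $|I(\xi)|=1$ and $I'$ has a finite radial
limit. Fatou's lemma and the inequality $|I|\le|S|$ then give
$$
\int\frac{2\,d\mu(\zeta)}{|\zeta-\xi|^2}
\le\liminf_{r\to1}\frac{-\log|I(r\xi)|}{1-r}
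=\liminf_{r\to1}\frac{1-|I(r\xi)|}{1-r}\le|I'(\xi)|.
$$
Hence $|I'|\ge\mu(J)/(2\pi^2m(J)^2)$ almost everywhere on any arc $J$,
and \eqref{weak} with $r=1$ yields $\mu(J)\le2\pi^2K\,m(J)$. So $\mu$ is
absolutely continuous as well as singular, that is, $\mu=0$. The first
assertion now follows from Theorem~\ref{theo1}.

The function $I_a=(I-a)/(1-\overline{a}I)$ is inner and satisfies
$|I_a'|\le\frac{1+|a|}{1-|a|}\,|I'|$ in $\mathbb{D}$. Therefore
$I_a'\in H^1_w$, and the first assertion applies to $I_a$.
\end{proof}

\end{document}
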